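\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Dc}{\mathbb D}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{General solution and almost linear growth for supersymmetric mKdV-B equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ${\cal N}=1$ supersymmetric mKdV-B system is studied with any finite number of fermionic parameters. Bosonization reduces it to the defocusing mKdV equation and a triangular chain of linear equations. The chain is solved for arbitrary smooth bounded data by a contour integral of squared Weyl solutions. The mKdV background may be any real solution that is bounded with its derivatives; no decay, periodicity or spectral condition is imposed. The linear propagators are proved to grow at most like $t^{1+\delta}$ from $W^{K,p}$ to $L^p$, for every $\delta>0$ and $1\le p\le\infty$, with $K$ depending only on $\delta$. The exponent $1$ cannot be lowered. In particular, no such background amplifies smooth fermionic or bosonic perturbations exponentially. The same bound is obtained for the KdV equation, and it yields a Lipschitz estimate, polynomial in time, for the KdV flow on smooth bounded data.
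\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric extensions of soliton equations have been studied since the 1980s \cite{MR,Math}. In the extensions of type B, which arose from matrix models \cite{Becker}, the bosonic field evolves by itself and drives a linear equation for the fermionic field. Solitons of the supersymmetric mKdV-B (SmKdV-B) system were found by the bilinear method \cite{Ghosh}. Ren \cite{Ren} combined bosonization \cite{Andrea,GL} with the consistent tanh expansion (CTE) \cite{GLT} and obtained a nonauto-B\"acklund theorem, which produces solitons interacting with cnoidal and Painlev\'e II waves. These are particular solutions: there are two fermionic parameters, and both fermionic components are set equal to the bosonic background. They do not show how a general fermionic field evolves, or how strongly the background can amplify it.

This is a question about the linearized mKdV equation and its adjoint. For decaying backgrounds, linearized equations of this type are solved by squared eigenfunctions \cite{Kaup,Sachs,Yang}. Linear growth about KdV multi-solitons was observed in \cite{HS}, and the mKdV kink is treated in \cite{Ossi}. For cnoidal waves of KdV, linear and nonlinear stability up to phase modulation are proved in \cite{Rod,BdR}. These works rely on scattering theory or Floquet theory. For general bounded data, uniqueness \cite{CKV} and global existence \cite{Wang} are known for KdV, and Weyl solutions have been used in place of Jost solutions, for example in \cite{Rybkin,Klaus}. To our knowledge, the only growth bound available for the linearized flow on a general bounded background has been the exponential one given by the energy method. Here it is replaced by an almost linear bound.

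With $D=\partial_\theta+\theta\partial_x$ and $\Phi=\xi+\theta u$, the SmKdV-B equation $\Phi_t+D^6\Phi-6(D\Phi)^2D^2\Phi=0$ has the components
\begin{equation}\label{com}
u_t+u_{xxx}-6u^2u_x=0,\qquad \xi_t+\xi_{xxx}-6u^2\xi_x=0 .
\end{equation}
Take $N$ fermionic parameters $\zeta_1,\dots,\zeta_N$, and let $\zeta_A$ be their ordered product over $A\subset\{1,\dots,N\}$. Expanding with real coefficients,
\[
u=v+\sum_{|A|=2,4,\dots}w_A\zeta_A,\qquad \xi=\sum_{|A|=1,3,\dots}\xi_A\zeta_A ,
\]
gives the bosonized (BSmKdV-B) system
\begin{subequations}\label{bos}
\begin{align}
&v_t+v_{xxx}-6v^2v_x=0,\label{mkdv}\\
&\xi_{A,t}+\xi_{A,xxx}-6v^2\xi_{A,x}=6\bigl[(u^2-v^2)\xi_x\bigr]_A,\label{bosf}\\
&w_{A,t}+w_{A,xxx}-6(v^2w_A)_x=2\partial_x\bigl[3v(u-v)^2+(u-v)^3\bigr]_A .\label{bosw}
\end{align}
\end{subequations}
Here $[\,\cdot\,]_A$ is the coefficient of $\zeta_A$. The right sides involve only proper subsets of $A$, and they vanish in the case $N=2$ of \cite{Ren}. Everything therefore depends on the two equations
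\begin{subequations}\label{lin}
\begin{align}
&\xi_t+\xi_{xxx}-6v^2\xi_x=0,\label{F}\\
&w_t+w_{xxx}-6(v^2w)_x=0.\label{L}
\end{align}
\end{subequations}

Let $I$ be a compact time interval. We write $C_b^\infty$ and $\mathcal B$ for the smooth real functions on $\R$ and on $\R\times I$, respectively, that are bounded together with each of their $x$-derivatives. A \emph{background} is a solution $v\in\mathcal B$ of \eqref{mkdv}. Our main result is that the propagator $\mathcal U(t,s)$ of either equation in \eqref{lin} satisfies
\[
\|\mathcal U(t,s)h\|_{L^p}\le C(1+|t-s|)^{1+\delta}\|h\|_{W^{K,p}},\qquad 1\le p\le\infty .
\]
The number $K$ depends only on $\delta>0$, and $C$ only on $\delta$ and on bounds for $v$ and its first $K$ derivatives.

Section 2 derives a superposition formula for $\mathcal U(t,s)$. Section 3 proves the growth theorem and solves the whole system \eqref{bos}. Section 4 shows that the exponent is optimal, and treats the interaction solutions of \cite{Ren} and the KdV equation. Section 5 concludes.

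\section{Superposition formula for BSmKdV-B system}

Using the scaling $v\mapsto M^{-1}v(x/M,t/M^3)$, we assume $|v|\le1$ until the growth theorem is stated. Constants in $\lesssim$ and $O(\cdot)$ may depend on the fixed parameters $K,j,\delta$ and on the suprema of finitely many $x$-derivatives of $v$. They do not depend on $I$.

Equation \eqref{mkdv} is the compatibility condition of $\Psi_x=X\Psi$ and $\Psi_t=Y\Psi$, where $\Psi=(p,q)^T$ and
\[
X=v\sigma_3+\lambda J,\qquad
Y=(4\lambda^2v+2v^3-v_{xx})\sigma_3+(4\lambda^3+2\lambda v^2)J+2\lambda v_x\sigma_1 .
\]
Here $\sigma_1,\sigma_3$ are Pauli matrices and $J=\sigma_3\sigma_1$. For $\beta=p^2-q^2=\Psi^T\sigma_3\Psi$ and $\gamma=2pq=\Psi^T\sigma_1\Psi$ one finds
\begin{gather*}
(p^2+q^2)_x=2v\beta,\qquad \beta_x=2v(p^2+q^2)+2\lambda\gamma,\qquad \gamma_x=-2\lambda\beta,\\
\gamma_t=4\lambda v_x(p^2+q^2)-4\lambda(2\lambda^2+v^2)\beta .
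\end{gather*}
Hence $\gamma$ solves \eqref{F} and $\beta$ solves \eqref{L}.

Write $\lambda=\nu+i\eta$, $z=(x,t)$ and $z'=(y,s)$. The transfer matrix $T=T(z,z';\lambda)$ is defined by $\Psi(z)=T\Psi(z')$. It is entire in $\lambda$ and real for real $\lambda$. Estimating the Hermitian parts of $X$ and $Y$ gives, for $\Lambda\ge1$,
\begin{equation}\label{Tb}
\|T\|\le e^{C(|x-y|+\Lambda^2|t-s|)}\qquad(|\nu|\le\Lambda+4,\ |\eta|\le4).
\end{equation}

For $\eta>0$ the $x$-equation has Weyl solutions $\Psi_\pm=(p_\pm,q_\pm)^T$ that are square integrable at $\pm\infty$. They are unique up to factors, and their directions depend analytically on $\lambda$ \cite{CG}. We continue them in time by the $t$-equation. Since $Y$ is bounded in $x$, they remain Weyl solutions. Their Wronskian $W=p_+q_--q_+p_-$ is a nonzero constant. The quantities $P_\pm=\pm\Im(\bar p_\pm q_\pm)$ tend to zero at $\pm\infty$ and satisfy
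\begin{equation}\label{flux}
\partial_xP_\pm=\mp\eta|\Psi_\pm|^2,\qquad |\partial_tP_\pm|\lesssim\eta(1+|\lambda|^2)|\Psi_\pm|^2 .
\end{equation}
Thus $P_\pm>0$. Put $\varphi_\pm=p_\pm\mp iq_\pm$ and $\alpha_\pm=(p_\pm\pm iq_\pm)/\varphi_\pm$. Then
\[
4P_\pm=|\varphi_\pm|^2(1-|\alpha_\pm|^2),\qquad 2|\Psi_\pm|^2=|\varphi_\pm|^2(1+|\alpha_\pm|^2),
\]
so $|\alpha_\pm|<1$, and
\begin{equation}\label{ric}
\varphi_{\pm,x}=(\pm i\lambda+v\alpha_\pm)\varphi_\pm,\qquad
\alpha_{\pm,x}=\mp2i\lambda\alpha_\pm+v(1-\alpha_\pm^2).
\end{equation}
The second equation gives $\pm\partial_x|\alpha_\pm|\ge2\eta|\alpha_\pm|-(1-|\alpha_\pm|^2)$. The right side cannot be positive anywhere, for $|\alpha_\pm|$ would then reach $1$. Consequently $|\alpha_\pm|\le\sqrt{1+\eta^2}-\eta$, and
\begin{equation}\label{g}
g:=\frac{1}{1-\alpha_+\alpha_-}=\frac{\varphi_+\varphi_-}{2iW}\qquad\text{satisfies}\qquad \Re g>\frac12,\quad |g|\le1+\frac1{2\eta}.
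\end{equation}

The basic two-point functions are
\[
R_\pm=\frac{\Psi_\pm(z)\Psi_\mp(z')^T}{W},\qquad
F_\pm=\frac{\varphi_\pm(z)\varphi_\mp(z')}{2iW}=g(z')\frac{\varphi_\pm(z)}{\varphi_\pm(z')} .
\]
They are analytic for $\eta>0$, the $F_\pm$ have no zeros, and
\begin{equation}\label{RF}
R_+-R_-=TJ,\qquad F_+F_-=g(z)g(z'),\qquad |F_\pm|\le\|R_\pm\|\le2|F_\pm| .
\end{equation}
For \eqref{F} choose $(Q,Q',\varsigma)=(\sigma_1,\sigma_3,1)$, and for \eqref{L} choose $(Q,Q',\varsigma)=(\sigma_3,-\sigma_1,-1)$. Define
\begin{equation}\label{G}
G_\pm=\tr(QR_\pm Q'R_\pm^T)=\mp iF_\pm^2\,\bigl(1-\varsigma\alpha_\pm(z)^2\bigr)\bigl(1+\varsigma\alpha_\mp(z')^2\bigr).
\end{equation}
As functions of $z$, both $G_\pm$ solve the chosen equation. Moreover,
\[
\partial_x^jG_\pm=\mathfrak B_j(R_\pm),\qquad \mathfrak B_j(R)=\tr(Q_jRQ'R^T),
\]
where $Q_0=Q$ and $Q_{j+1}=\partial_xQ_j+X^TQ_j+Q_jX$. The matrix $Q_j$ is a polynomial in $\lambda$ of degree at most $j$ with real bounded coefficients. Hence $E_j=\mathfrak B_j(TJ)$ is entire and real on the real axis.

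We first control these functions for large $\lambda$, down to a thin neighbourhood of the real axis.

{\bf Lemma 1.} For each $K\ge3$ there is $\Lambda_0\ge2$ such that the following statements hold in $\mathcal Z=\{|\lambda|\ge\Lambda_0,\ \eta\ge|\lambda|^{-K}\}$.

(a) $|\alpha_\pm|\le1/3$, and $|\partial_x^k\alpha_\pm|\lesssim|\lambda|^{-1}$ for $0\le k\le K$.

(b) $|F_\pm|\lesssim e^{C\eta(|x-y|+|\lambda|^2|t-s|)}$. If $\pm(x-y)\ge0$, then $|F_\pm|\lesssim e^{-\eta|x-y|+C\eta|\lambda|^2|t-s|}$.

(c) For $h\in C_c^\infty$ and $H=\sum_{k\le K}|h^{(k)}|$,
\[
\Bigl|\int\partial_x^jG_\pm\,h\,dy\Bigr|\lesssim|\lambda|^{j-K}\int|F_\pm|^2H\,dy .
\]

(d) If $\eta\le1$ and $\eta(|x-y|+|\lambda|^2|t-s|)\lesssim1$, then $\|T(z,z';\lambda')\|\lesssim1$ for $|\lambda'-\lambda|\le\eta$.

{\it Proof.} (a) We treat $\alpha=\alpha_+$; for $\alpha_-$, reverse $x$. Let $L=2K+1$. Solving \eqref{ric} in powers of $1/\lambda$ gives $\tilde\alpha=\sum_{k=1}^L\lambda^{-k}c_k$, with differential polynomials $c_k$ in $v$. Its residual, and the first $K$ derivatives of the residual, are $O(|\lambda|^{-L})$. Take $\Lambda_0$ so large that $|\tilde\alpha|\le1/4$, and set
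\[
\varrho=\frac{|\alpha-\tilde\alpha|}{|1-\bar{\tilde\alpha}\alpha|}<1 .
\]
The vector field $-2i\nu\alpha+v(1-\alpha^2)$ generates automorphisms of the unit disc, so it does not change $\varrho$. The remaining field $2\eta\alpha$ contributes
\[
2\eta\varrho\,\Re\frac{1+\bar{\tilde\alpha}\alpha}{1-\bar{\tilde\alpha}\alpha}\ge\eta\varrho
\]
to $\varrho_x$. Thus $\varrho_x\ge\eta\varrho-C|\lambda|^{-L}$ almost everywhere. Since $\varrho$ is bounded on $\R$, it follows that $\varrho\lesssim|\lambda|^{-L}/\eta\le|\lambda|^{K-L}$. In the equation for $\alpha-\tilde\alpha$, each derivative costs at most a factor $|\lambda|$. So $\partial_x^k(\alpha-\tilde\alpha)=O(|\lambda|^{K+k-L})$ for $k\le K$, and (a) follows after enlarging $\Lambda_0$.

(b) By (a), $g$ is bounded and $P_\pm$, $|\Psi_\pm|^2$, $|\varphi_\pm|^2$ are comparable. Hence $|F_\pm|^2\lesssim P_\pm(z)/P_\pm(z')$. Integrate \eqref{flux}, noting that $|\Psi_\pm|^2\ge2P_\pm$.

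(c) The function $\partial_x^jG_\pm$ equals $F_\pm^2(1+\varsigma\alpha_\mp(z')^2)$ times a factor $O(|\lambda|^j)$ that is independent of $y$. Integrate by parts $K$ times, using (a) and
\begin{equation}\label{ibp}
\partial_yF_\pm^2=2\bigl(\mp i\lambda+v(z')\alpha_\mp(z')\bigr)F_\pm^2 .
\end{equation}

(d) Join $z'$ to $z$ by one segment in $x$ and one in $t$. By (b) and \eqref{RF}, the transfer matrix at $\lambda$ between any two points of this path is bounded. Passing to $\lambda'$ changes $X$ by $O(\eta)$ and $Y$ by $O(\eta|\lambda|^2)$. Variation of constants and Gronwall's inequality give the claim. \hfill$\square$

Let $\Gamma$ be the curve $\eta=1/(1+\nu^2)$, oriented from left to right. For real $h\in C_c^\infty$ consider
\begin{equation}\label{U}
\mathcal U(t,s)h\,(x)=\mp\frac1\pi\Im\int_\Gamma\Bigl(\int_\R G_\pm(z,z';\lambda)\,h(y)\,dy\Bigr)d\lambda .
\end{equation}
Lemma 1(b),(c) hold for every $K$. So the inner integral and its derivatives decay faster than any power of $\lambda$, locally uniformly in $z$. Both expressions in \eqref{U} are therefore smooth solutions of the chosen equation.

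To compare them, let $\Gamma_R$ be the part of $\Gamma$ with $|\nu|\le R$. Let $\Gamma_R'$ be the circular arc in the upper half-plane, centred at $0$, with the same end points. By \eqref{RF},
\[
G_++G_-=E_0+2\tr(QR_+Q'R_-^T).
\]
The last trace is the product of $(\Psi_-^TQ\Psi_+)(z)/W$ and $(\Psi_-^TQ'\Psi_+)(z')/W$, and
\[
\Psi_-^T\sigma_1\Psi_+/W=(\alpha_+-\alpha_-)g,\qquad \Psi_-^T\sigma_3\Psi_+/W=i(\alpha_++\alpha_-)g .
\]
Thus the trace is $O(|\lambda|^{-2})$ on $\Gamma_R'$, and its integral over $\Gamma_R$ tends to zero. Since $E_0$ is entire and real on $\R$, the quantity $\Im\int_{\Gamma_R}E_0\,d\lambda$ reduces to integrals over two vertical segments of length less than $R^{-2}$. On them $E_0$ is bounded, by Lemma 1(d). Hence, locally uniformly in $z$ and $z'$,
\begin{equation}\label{sum}
\Im\int_{\Gamma_R}(G_++G_-)\,d\lambda\to0\qquad(R\to\infty).
\end{equation}
The two signs in \eqref{U} therefore give the same function.

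Finally let $t=s$. By \eqref{sum} we may use $G_+$ for $y<x$ and $-G_-$ for $y>x$, and then replace $\Gamma_R$ by $\Gamma_R'$. On $\Gamma'_R$ the relevant $F_\pm$ is bounded by Lemma 1(b), and $F_\pm=1+O(|\lambda|^{-2})$ at $y=x$. Two integrations by parts with \eqref{ibp} give
\[
\int_{-\infty}^xG_+h\,dy-\int_x^\infty G_-h\,dy=\frac{h(x)}{\lambda}+O(|\lambda|^{-2}).
\]
Since $\int_{\Gamma_R'}d\lambda/\lambda\to-i\pi$, we obtain $\mathcal U(s,s)h=h$. This proves the following theorem.

{\bf Superposition theorem.} Let $v$ be any background, scaled so that $|v|\le1$, and let $h\in C_c^\infty$ be real. With either sign, \eqref{U} defines the same smooth solution of \eqref{F}, respectively \eqref{L}, and this solution equals $h$ at $t=s$.

\section{Growth estimate for BSmKdV-B system}

Each of $G_\pm$ may be exponentially large in $t$. However, $F_+F_-=g(z)g(z')$, so they cannot be large at the same $\lambda$. The proof passes from one to the other and estimates the cost of each passage. The cutoff used for this is in the spirit of the $\bar\partial$ method of \cite{MM}. Set
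\[
m=|g(z)g(z')|^{1/2},\qquad \Theta=\log|F_+/F_-|,\qquad \omega=\min_\pm|F_\pm|^2=m^2e^{-|\Theta|}.
\]
The function $\Theta$ is harmonic for $\eta>0$, and $m\ge1/2$. Below, $\Dc_r$ is the disc of radius $r$ about a real point $\nu_0$, and $m_\rho=m(\nu_0+i\rho)$.

Two elementary facts will be used. First, the Schwarz--Pick lemma gives $|\partial_\lambda g|\le\Re g/\eta$. Therefore
\begin{equation}\label{har}
m(\lambda)/m_\rho+m_\rho/m(\lambda)\lesssim\rho/\eta\qquad(\lambda\in\Dc_{2\rho},\ \eta>0).
\end{equation}
Second, for an analytic function $a$ on $\Dc_{3r}$,
\begin{equation}\label{mp}
\|a\|\le b/|\eta|\ \text{ on }\Dc_{3r}\quad\Longrightarrow\quad\|a\|\lesssim b/r\ \text{ on }\Dc_{2r}.
\end{equation}
Indeed, $|(\lambda-\nu_0)^2-(5r/2)^2|=5r|\eta|$ on the circle of radius $5r/2$. Multiply $a$ by this polynomial and apply the maximum principle.

{\bf Lemma 2.} For $0<\eta\le1$ and $\Lambda\ge1$,
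\[
\int_\R\int_{-\Lambda}^\Lambda\omega(\nu+i\eta)\,d\nu\,dy\lesssim\frac\Lambda\eta\log\frac2\eta .
\]
The same bound holds with $dx$ in place of $dy$.

{\it Proof.} For any $y_0$, use $R_+$ on $y<y_0$ and $R_-$ on $y>y_0$. By \eqref{flux},
\[
\int_\R\omega\,dy\le\frac{|\Psi_+(z)|^2P_-(y_0,s)+|\Psi_-(z)|^2P_+(y_0,s)}{\eta|W|^2}.
\]
The first term in the numerator increases from zero and the second decreases to zero. Choose $y_0$ so that they are equal. We have $|W|^2\ge4P_+P_-$, because $|1-\alpha_+\alpha_-|^2\ge(1-|\alpha_+|^2)(1-|\alpha_-|^2)$. Thus
\[
\int_\R\omega\,dy\le\frac{|\Psi_+(z)||\Psi_-(z)|}{\eta|W|}\le\frac{2|g(z)|}\eta .
\]
The positive harmonic function $\Re g$ is bounded on $\eta=1$. Its Poisson representation gives $\int_{-\Lambda}^\Lambda\Re g\,d\nu\lesssim\Lambda$ for $\eta\le1$. Integrating $|\partial_\lambda g|\le\Re g/\eta$ down from $\eta=1$ yields $\int_{-\Lambda}^\Lambda|g|\,d\nu\lesssim\Lambda\log(2/\eta)$. The last assertion follows because $\omega$ is symmetric in $z$ and $z'$. \hfill$\square$

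Now fix $z,z'$ and $\Lambda\ge\Lambda_0$. Let $n$ be a large number with
\begin{equation}\label{n}
n\ge C(|x-y|+\Lambda^2|t-s|),\qquad\text{and put}\qquad \ell=\log n,\quad\varepsilon=\frac1{n\ell^2},
\end{equation}
where $C$ is the constant in \eqref{Tb}. The next lemma continues $R_\pm$ across the real axis, up to a small common term.

{\bf Lemma 3.} Let $|\nu_0|\le\Lambda$ and $0<\rho\le2$. Then $R_\pm=a_\pm+S$ in the upper half of $\Dc_{2\rho}$, where $a_\pm$ are analytic in $\Dc_{2\rho}$ and real on the real axis, and
\[
\|S\|+\min_\pm\|a_\pm\|\le\frac{C_1\rho\,m_\rho}{|\eta|}\ \text{ on }\Dc_{2\rho},\qquad
\|a_\pm\|\lesssim\frac{e^n}{\rho}\ \text{ on }\Dc_\rho .
\]
Here $C_1\ge2$ is a constant. The function $S$ is the Cauchy transform of the restriction to $[\nu_0-2\rho,\nu_0+2\rho]$ of a fixed matrix measure, and this restriction has total variation at most $10\rho m_\rho$.

{\it Proof.} Let $\mathsf M(z)=\frac12(R_++R_-)(z,z)$. This is a symmetric matrix, and
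\[
R_\pm(z,z')=T\bigl(\mathsf M(z')\pm J/2\bigr),\qquad \mathsf M(z)=T\mathsf M(z')T^T,\qquad \tr\mathsf M=i(2g-1).
\]
The entry $\mathsf M_{11}=(q_-/p_--q_+/p_+)^{-1}$ has positive imaginary part. Real rotations of $\Psi_\pm$ preserve $P_\pm$ and $W$, so $\Im\mathsf M$ is positive definite. Let $\mu_z$ be the nonnegative matrix measure in the Herglotz representation of $\mathsf M(z)$. Since $T$ is entire and real on $\R$, Stieltjes inversion gives $d\mu_z=T\,d\mu_{z'}T^T$.

On $\Delta=[\nu_0-2\rho,\nu_0+2\rho]$ we have
\[
\tr\mu_z(\Delta)\le5\rho\tr\Im\mathsf M(z;\nu_0+i\rho)\le10\rho|g(z;\nu_0+i\rho)|,
\]
and likewise for $z'$. Write $d\mu_{z'}=\Sigma\,d(\tr\mu_{z'})$, with $\Sigma\ge0$ of trace one. Then $\|T\Sigma\|\le(\tr T\Sigma T^T)^{1/2}$. By the Cauchy--Schwarz inequality, $T\,d\mu_{z'}$ has total variation at most $10\rho m_\rho$ on $\Delta$. Define
\[
S(\lambda)=\int_\Delta\frac{T(\nu')\,d\mu_{z'}(\nu')}{\nu'-\lambda}.
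\]
The quotient $(T(\lambda)-T(\nu'))/(\nu'-\lambda)$ is entire in $\lambda$. So $R_\pm-S$ extends analytically to $\Dc_{2\rho}$ and is real on the axis.

The first bound follows from $\min\|R_\pm\|\le2m$, \eqref{har} and reflection. Also $\|R_\pm\|\le2\|T\||g(z')|\lesssim e^n/\eta$ and $\rho m_\rho\lesssim1$. Hence \eqref{mp} gives the second bound. \hfill$\square$

We need the Carleman--Tsuji estimate \cite[Theorem III.67]{Tsuji} in the following form. Let $A\ge0$ be continuous and subharmonic near $\overline{\Dc_\rho}$, and put $A^*(r)=\sup_{\Dc_r}A$. If $A$ has a zero on the circle of radius $\tau$, let $e_A(\tau)$ be $\pi$ divided by the angular measure of $\{A>0\}$ on that circle. Otherwise let $e_A(\tau)=0$. Then, with an absolute constant,
\begin{equation}\label{ts}
A^*(r)\le CA^*(\rho)\exp\Bigl(-\int_{2r}^{\rho/2}e_A(\tau)\frac{d\tau}\tau\Bigr)\qquad(r\le\rho/4).
\end{equation}
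For two functions with disjoint supports, \eqref{ts} gives the classical product inequality behind the Denjoy--Carleman--Ahlfors theorem; compare \cite{ACF}. We allow an overlap in a strip.

{\bf Lemma 4.} Let $A$ and $B$ be two such functions, with $\min(A,B)=0$ wherever $|\eta|\ge\eta_0$. Then, for $0<\kappa\le1$,
\begin{align}
A^*(r)B^*(r)&\lesssim(r/\rho)^2A^*(\rho)B^*(\rho)&&(2\eta_0\le r\le\rho),\label{two}\\
A^*(r)B^*(r)^\kappa&\lesssim(r/\rho)^{1/2}A^*(\rho)B^*(\rho)^\kappa&&(\eta_0/\kappa\le r\le\rho).\label{half}
\end{align}

{\it Proof.} We may assume that $r\le\rho/4$ and $A^*(r)B^*(r)>0$. The strip $|\eta|<\eta_0$ meets the circle of radius $\tau\ge2r$ in angular measure at most $2\pi\eta_0/\tau$. If $A$ has no zero on this circle, then $e_B\ge\tau/(2\eta_0)$, and symmetrically. If both functions have zeros on it, the two angular measures add up to at most $2\pi(1+\eta_0/\tau)$. Then $e_A+e_B\ge2/(1+\eta_0/\tau)$.

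In the range of \eqref{two} we thus always have $e_A+e_B\ge2-2\eta_0/\tau$. In the range of \eqref{half} we have $e_A+\kappa e_B\ge1/2$, since $e_A\ge1/2$ whenever $A$ has a zero on the circle. Insert these bounds in \eqref{ts}. \hfill$\square$

{\bf Lemma 5.} (a) If $|\nu|\le\Lambda$, $\varepsilon\le\eta\le1$ and $|\Theta(\lambda)|\le1$, then $|\nabla\Theta(\lambda)|\lesssim n\ell^3$.

(b) For each $\nu_0\in[-\Lambda,\Lambda]$ there is a sign for which
\[
\|R_\pm(\lambda)\|\lesssim\ell^5m_\varepsilon\,\varepsilon/\eta\qquad(\lambda\in\Dc_{4\varepsilon},\ \eta>0).
\]

{\it Proof.} Apply Lemma 3 with $\rho=2$, and put $A_\pm=\log^+\bigl(\|a_\pm\|/(2C_1m_2n)\bigr)$. These functions are subharmonic, their minimum vanishes for $|\eta|\ge1/n$, and $A_\pm^*(2)\lesssim n$. By \eqref{two},
\begin{equation}\label{st1}
\min_\pm A_\pm^*(r)\lesssim nr\qquad(2/n\le r\le2).
\end{equation}

(a) Take $\nu_0=\nu$ and $r=2\max(\eta,1/n)$, and use the sign given by \eqref{st1}. On the disc of radius $\eta/2$ about $\lambda$ we get
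\[
\pm\Theta=2\log|F_\pm|-2\log m\le C(n\eta+\ell).
\]
The gradient estimate for positive harmonic functions gives $|\nabla\Theta(\lambda)|\lesssim n+\ell/\eta\lesssim n\ell^3$.

(b) By \eqref{st1} with $r=2/n$, one of $a_\pm$ is $O(n)$ on $\Dc_{2/n}$. Suppose it is $a_+$; the other case is symmetric. Apply Lemma 3 again with $\rho=1/n$, and call the new functions $a'_\pm$ and $S'$. The difference $S-S'$ is the Cauchy transform of a measure of mass $O(1)$, supported at distance at least $1/n$ from $\Dc_\rho$. Hence $\|a_+'\|\lesssim n$ on $\Dc_\rho$, while $\|a'_-\|\lesssim ne^n$ there.

Put $B_\pm=\log^+\bigl(\|a_\pm'\|/(C_1\ell^3m_\rho)\bigr)$. Their minimum vanishes for $|\eta|\ge\varepsilon/\ell$, and $B_+^*(\rho)\lesssim\ell$, $B_-^*(\rho)\lesssim n$. By \eqref{half} with $\kappa=1/\ell$,
\[
B_+^*(4\varepsilon)\,B_-^*(4\varepsilon)^{1/\ell}\lesssim\ell^{-1}\cdot\ell\cdot n^{1/\ell}\lesssim1 .
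\]
So one of $B^*_\pm(4\varepsilon)$ is $O(1)$, and the corresponding $a_\pm'$ is $O(\ell^3m_\rho)$ on $\Dc_{4\varepsilon}$. Finally, $\|S'\|\lesssim\ell^2m_\rho\varepsilon/\eta$, and $m_\rho\lesssim\ell^2m_\varepsilon$ by \eqref{har}. \hfill$\square$

Let $\mathcal C$ be the polygonal path through $-\Lambda+i\varepsilon$, $-\Lambda+i$, $\Lambda+i$ and $\Lambda+i\varepsilon$.

{\bf Lemma 6.} If $\varepsilon\ge\Lambda^{-K}$, then
\begin{equation}\label{low}
\Bigl|\Im\int_{\mathcal C}\partial_x^jG_+\,d\lambda\Bigr|\lesssim\Lambda^j\Bigl(\Lambda+\ell^{20}\int_{-\Lambda}^\Lambda\omega(\nu+i\varepsilon)\,d\nu+n\ell^3\int_\varepsilon^1\!\int_{-\Lambda}^\Lambda\omega\,d\nu\,d\eta\Bigr).
\end{equation}

{\it Proof.} Let $\chi$ be a fixed smooth increasing function of $\Theta$, equal to $0$ for $\Theta\le-1$ and to $1$ for $\Theta\ge1$. By \eqref{RF},
\[
|E_j|\lesssim\Lambda^j\|T\|^2\lesssim\Lambda^j\omega e^{2|\Theta|},\qquad |\mathfrak B_j(R_+)-\chi E_j|\lesssim\Lambda^jm^2 .
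\]
The second bound is immediate for $\Theta\le1$. For $\Theta\ge1$, the term quadratic in $R_+$ cancels. On $\mathcal C$ we have $m\lesssim1$, by \eqref{g} on the top and by Lemma 1(a) on the sides. Replacing $\partial_x^jG_+$ by $\chi E_j$ therefore costs $O(\Lambda^{j+1})$.

By the Cauchy--Green formula, $\int_{\mathcal C}\chi E_j\,d\lambda$ differs from $\int_{-\Lambda}^\Lambda(\chi E_j)(\nu+i\varepsilon)\,d\nu$ by $O(\iint|\nabla\chi||E_j|)$. The double integral is over the enclosed rectangle. By Lemma 5(a), it is bounded by the last term of \eqref{low}.

Divide $[-\Lambda,\Lambda]$ into equal cells of length between $\varepsilon/2$ and $\varepsilon$, and apply Lemma 5(b) at their midpoints. Put $\chi_0=0$ on a cell if the sign obtained is $+$, and $\chi_0=1$ if it is $-$. By \eqref{har}, $m(\nu+i\varepsilon)$ varies by a bounded factor over neighbouring cells. At height $\varepsilon$ we thus have $e^{\Theta}\lesssim\ell^{10}$ where $\chi_0=0$, and $e^{-\Theta}\lesssim\ell^{10}$ where $\chi_0=1$. It follows that $e^{|\Theta|}\lesssim\ell^{10}$ wherever $\chi\ne\chi_0$. Replacing $\chi$ by $\chi_0$ therefore costs at most the middle term of \eqref{low}.

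It remains to estimate $\Im\int\chi_0(\nu)E_j(\nu+i\varepsilon)\,d\nu$. Since $E_j$ is entire and real on $\R$, this is a sum of integrals over vertical segments $[\nu_1,\nu_1+i\varepsilon]$. Here $\nu_1$ is $\pm\Lambda$ or a jump of $\chi_0$. At $\pm\Lambda$ we have $\|T\|\lesssim1$ by Lemma 1(d).

At a jump, the bound of Lemma 5(b) holds for both signs in the upper half of the disc of radius $3\varepsilon$ about $\nu_1$. By \eqref{RF}, reflection and \eqref{mp}, $\|T\|\lesssim\ell^5m(\nu_1+i\varepsilon)$ on the segment. On an adjacent cell we also have $e^{|\Theta|}\lesssim\ell^{10}$ at height $\varepsilon$, so $m^2\lesssim\ell^{10}\omega$ there. Hence this segment contributes at most
\[
C\Lambda^j\ell^{20}\int_{\rm cell}\omega(\nu+i\varepsilon)\,d\nu .
\]
Each cell is used at most twice, and \eqref{low} follows. \hfill$\square$

We can now estimate \eqref{U}. Fix $j\ge0$ and $0<\delta\le1$, and take $K=j+2+\lceil16/\delta\rceil$. For $d\in\{d_0,2d_0,4d_0,\dots\}$ set
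\[
d_0=C_*(1+|t-s|)^{1+\delta},\qquad \Lambda=\Lambda_0d^{\delta/4},\qquad n=3Cd ,
\]
with $C\ge1$ as in \eqref{Tb}. Since $1/(1+\delta)\le1-\delta/2$, we have $\Lambda^2|t-s|\le\Lambda_0^2C_*^{-1/2}d$. Choose $C_*$ so large that this is a small multiple of $d$. Then \eqref{n} holds for $|x-y|\le2d$, and after a further increase of $C_*$,
\[
\Lambda^{-K}\le\Lambda^{j+1-K}\le d^{-4}\le\varepsilon .
\]

Differentiate \eqref{U} $j$ times and then fix $x$. Split $h$ by smooth cutoffs with uniformly bounded derivatives. The near piece is supported in $|x-y|\le2d_0$. The far pieces are supported in $d/2\le\pm(x-y)\le2d$, with $d>d_0$. We use $G_+$ for the near piece, and $G_\pm$ for a far piece with sign $\pm$.

For each piece, deform $\Gamma$ into $\mathcal C$ together with the tails $\eta=\varepsilon\Lambda^2/\nu^2$, $|\nu|\ge\Lambda$. Lemma 1 justifies the deformation. The tails lie in $\mathcal Z$, and $|F_\pm|\lesssim1$ on them. By Lemma 1(c) they contribute at most
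\begin{equation}\label{small}
Cd^{-4}\int_{|x-y|\le2d}H(y)\,dy .
\end{equation}

For a far piece, $\mathcal C$ also contributes at most \eqref{small}. On its sides, the second bound in Lemma 1(b) gives $|F_\pm|\lesssim1$, and Lemma 1(c) applies. On its top, $|\alpha_\pm|<1/2$. So \eqref{ric} and \eqref{Tb} give
\[
|F_\pm|\lesssim e^{-|x-y|/2+C\Lambda^2|t-s|}\le e^{-d/8}.
\]

For the near piece we apply Lemma 6. Let $\mathcal K(x,y)$ be the right side of \eqref{low} when $|x-y|\le2d_0$, and zero otherwise. Altogether,
\begin{equation}\label{ker}
|\partial_x^j\mathcal U(t,s)h(x)|\lesssim\int\Bigl(\mathcal K(x,y)+\sum_dd^{-4}\mathbf 1_{|x-y|\le2d}\Bigr)H(y)\,dy .
\end{equation}
By Lemma 2, the integrals of $\mathcal K$ in $y$ and in $x$ are both bounded by a constant times
\[
\Lambda^{j+1}\bigl(d_0+\ell^{21}\varepsilon^{-1}+n\ell^5\bigr)\lesssim d_0^{\,1+(j+1)\delta/4}(\log d_0)^{23}.
\]
The sum over $d$ has bounded integrals. Schur's test therefore bounds \eqref{ker} in every $L^p$. Since $\delta$ is arbitrary, the resulting power of $1+|t-s|$ is as close to $1$ as we wish.

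For $h\in C_b^\infty$, sum \eqref{U} over a partition of unity in $y$ with uniformly bounded derivatives. By \eqref{ker}, the series converges locally uniformly with all derivatives to a solution in $\mathcal B$. This solution is unique. Indeed, solutions with data in $C_c^\infty$ are $O(|x|^{-4})$ with their derivatives, uniformly on $I$, again by \eqref{ker}. If $\xi$ solves \eqref{F}, $w$ solves \eqref{L}, one of them is in $\mathcal B$ and the other has this decay, then
\begin{equation}\label{dual}
\frac{d}{dt}\int\xi w\,dx=0 .
\end{equation}
A solution in $\mathcal B$ that vanishes at one time is thus orthogonal to every test function at any other time. Undoing the scaling, renaming $\delta$ and enlarging $K$, we arrive at the main result.

{\bf Growth theorem.} On every background $v$, each equation in \eqref{lin} has a unique solution $\mathcal U(t,s)h\in\mathcal B$ with given value $h\in C_b^\infty$ at $t=s$. For all $\delta>0$ and $j\ge0$ there are $K$ and $C$, depending only on $\delta$ and $j$, with the following property. If $M\ge1$ and $|\partial_x^kv|\le M^{k+1}$ on $\R\times I$ for $0\le k\le K$, then
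\begin{equation}\label{main}
\|\partial_x^j\,\mathcal U(t,s)h\|_{L^p}\le CM^j\bigl(1+M^3|t-s|\bigr)^{1+\delta}\|h\|_{W^{K,p}}
\end{equation}
for all $s,t\in I$ and $1\le p\le\infty$.

{\bf Corollary 1.} Let $v$ be a real solution of \eqref{mkdv} that is bounded on $\R^2$ together with each $x$-derivative. For any $N$ and any data $\xi_A(0),w_A(0)\in C_b^\infty$, the system \eqref{bos} has a unique global solution whose components lie in $\mathcal B$ on every compact time interval. For all $j\ge0$ and $\delta>0$,
\begin{align*}
\|\partial_x^j\xi_A(t)\|_\infty&\le C(1+|t|)^{3k+1+\delta}&&(|A|=2k+1),\\
\|\partial_x^jw_A(t)\|_\infty&\le C(1+|t|)^{3k-2+\delta}&&(|A|=2k).
\end{align*}
In particular, for $N=2$ every component is $O(|t|^{1+\delta})$ as $|t|\to\infty$.

{\it Proof.} Use induction on $|A|$, for all $j$ and $\delta$ at once. Each component equals
\[
\mathcal U(t,0)(\text{its datum})+\int_0^t\mathcal U(t,s)(\text{right side at time }s)\,ds .
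\]
The right side vanishes for $|A|\le2$. Otherwise, up to $\delta$, its growth exponent is at most $3k-1$ in \eqref{bosf} and $3k-4$ in \eqref{bosw}. By \eqref{main}, the integral adds $2$ to the exponent. \hfill$\square$

\section{Interaction solutions and other applications of the growth theorem}

The first example shows that the theorem is sharp. The second makes it explicit for the solutions of \cite{Ren}, and the third carries it over to the KdV equation.

{\bf Example I.} For $0<k<1$, equation \eqref{mkdv} has the dark soliton
\[
v=1-\frac{2k^2}{1+\sqrt{1-k^2}\,\cosh\bigl(2k(x-ct)\bigr)},\qquad c=4k^2-6 .
\]
Then $w=\partial_kv$ solves \eqref{L}. It is the sum of $-8kt\,v_x$ and a fixed Schwartz function of $x-ct$. Hence $w(0)$ is a Schwartz function, while $\|w(t)\|_{L^p}\ge c_0|t|$ for large $|t|$ and some $c_0>0$.

Next, let $\xi$ be the solution of \eqref{F} that equals $v_x$ at a given large time $t$. The $W^{K,p}$ norms of this datum do not depend on $t$. By \eqref{dual},
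\[
\int\xi(0)w(0)\,dx=-8kt\|v_x\|_{L^2}^2+O(1),
\]
so $\|\xi(0)\|_{L^p}$ is at least a constant multiple of $|t|$. Thus no exponent smaller than $1$ is possible in \eqref{main}, for either equation and any $p$ and $K$.

{\bf Example II.} Put $U=v^2-v_x$. The second component of $\Psi$ satisfies
\[
-q_{xx}+Uq=\lambda^2q,\qquad q_t=(2U+4\lambda^2)q_x-U_xq,\qquad p=-(q_x+vq)/\lambda .
\]
For $f=\frac12\log(q_+/q_-)$ one has $q_\pm^2\propto e^{\pm2f}/f_x$, and
\begin{equation}\label{cte}
f_t=-f_{xxx}+2f_x^3+\frac32\frac{f_{xx}^2}{f_x}+6\lambda^2f_x .
\end{equation}
At $\lambda=0$, equation \eqref{cte} is the CTE equation of \cite{Ren}. Formula \eqref{U} for the fermionic field is a superposition over $\lambda$ of the functions $2p_\pm q_\pm\propto(\partial_x+2v)(e^{\pm2f}/f_x)$. So the CTE equation gives the general solution once the spectral parameter is restored.

The soliton and soliton-cnoidal backgrounds of \cite{Ren} are
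\[
v=-f_{0,x}\tanh f_0+\frac{f_{0,xx}}{2f_{0,x}},\qquad f_0=k_1x+\omega_1t+F(x-ct),
\]
where $f_0$ solves \eqref{cte} with $\lambda=0$. Suppose that $f_0$ is real and smooth, and that $f_{0,x}$ is periodic without zeros. Then $v$ and its derivatives are bounded on $\R^2$. Moreover,
\[
U=f_{0,x}^2+\frac{3f_{0,xx}^2}{4f_{0,x}^2}-\frac{f_{0,xxx}}{2f_{0,x}}
\]
is a periodic function of $x-ct$, and $U'''=(6U+c)U'$. Put $Z=2U+4\lambda^2+c$, which has no zeros when $\nu\ne0$. Substitution gives the Floquet solutions
\[
q_\pm=\sqrt Z\,\exp\Bigl[\pm\mu\Bigl(t+\int_0^{x-ct}\frac{dx'}{Z(x')}\Bigr)\Bigr],\qquad \mu^2=(U-\lambda^2)Z^2+U'^2-ZU'' .
\]
Here $\mu$ is constant in $x$ and $t$, and its sign is chosen so that $q_+$ decays at $+\infty$. Formula \eqref{U} now gives, by quadratures, the interaction solutions with arbitrary and mutually independent fermionic data. Corollary 1 bounds all of them.

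{\bf Example III.} The KdV-B system \cite{Becker} leads to $V_t+V_{xxx}-6VV_x=0$ and to the linear equations
\begin{equation}\label{kl}
\xi_t+\xi_{xxx}-6V\xi_x=0,\qquad w_t+w_{xxx}-6(Vw)_x=0 .
\end{equation}

{\bf Corollary 2.} The growth theorem holds for \eqref{kl} on every KdV solution $V\in\mathcal B$, with the hypothesis $|\partial_x^kV|\le M^{k+2}$ for $0\le k\le K$.

{\it Proof.} Scale to $M=1$ and replace $V$ by $V(x+12t,t)+2$, so that $1\le V\le3$. The interval $[1,\sqrt3]$ is forward invariant for $v_x+v^2=V$, and the flow is contracting there. So there is a unique solution $v$ on $\R$ with values in this interval. Its derivatives are bounded in terms of those of $V$.

Since $v\ge1$, the operators $\pm\partial_x+2v$ have inverses with exponentially decaying kernels. These inverses are bounded on each $W^{k,p}$, uniformly in $t$. By the implicit function theorem, $v$ is smooth in $t$ with bounded derivatives. Miura's identity \cite{Miura},
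\[
V_t+V_{xxx}-6VV_x=(\partial_x+2v)(v_t+v_{xxx}-6v^2v_x),
\]
then shows that $v$ is a background. Its linearization shows that $\partial_x+2v$ maps the solutions of \eqref{L} bijectively onto those of the second equation in \eqref{kl}. By transposition, $-\partial_x+2v$ maps the solutions of the first equation bijectively onto those of \eqref{F}. Apply \eqref{main}. \hfill$\square$

The last application is nonlinear. It is the only statement here that uses the recent preprint \cite{Wang}. Theorems 1.1 and 1.2 of that paper give a global KdV flow $\mathcal S^t$ on $C_b^\infty$ such that, for $\delta>0$ and $0<a<1$,
\begin{equation}\label{wang}
\|\mathcal S^tV_0\|_{W^{k,\infty}}\le C(1+|t|)^{k+2+\delta},\qquad
\sup_{|t|\le t_0}\|\mathcal S^tV_0-\mathcal S^tV_1\|_{W^{k,\infty}}\le C_{t_0}\|V_0-V_1\|_{W^{k+1,\infty}}^a .
\end{equation}
The constants depend on the data through a bound on finitely many derivatives. At the cost of more derivatives of the difference, the H\"older estimate improves to a Lipschitz estimate with a polynomial constant.

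{\bf Corollary 3.} For each $\delta>0$ there is $K$ such that, for all $V_0,V_1\in C_b^\infty$ and $t\in\R$,
\[
\|\mathcal S^tV_0-\mathcal S^tV_1\|_\infty\le C(1+|t|)^{4+\delta}\|V_0-V_1\|_{W^{K,\infty}} .
\]
The constant depends only on $\delta$ and on a bound for the $W^{K,\infty}$ norms of $V_0$ and $V_1$.

{\it Proof.} Fix $t$, and divide the segment from $V_0$ to $V_1$ into $L$ equal parts. By \eqref{wang}, the solutions issuing from the division points satisfy the hypothesis of Corollary 2 on $[-|t|,|t|]$ with $M=C(1+|t|)^{1+\delta}$. The difference $w$ of two consecutive solutions obeys the second equation in \eqref{kl} with the source $3(w^2)_x$. By \eqref{wang} with $a=2/3$, this source is $O(L^{-4/3})$ in each $W^{k,\infty}$. Duhamel's formula gives
\[
\|w(t)\|_\infty\le C(1+|t|)^{(4+3\delta)(1+\delta)}L^{-1}\|V_0-V_1\|_{W^{K,\infty}}+O(L^{-4/3}).
\]
Sum these $L$ inequalities, let $L\to\infty$, and rename $\delta$. \hfill$\square$

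{\bf Remark.} The growth theorem makes no assumption on the spectrum of the Lax operator. It applies equally to multi-solitons on finite-gap waves, to soliton gases and to almost periodic solutions, whenever their derivatives are bounded. It does not cover singular backgrounds or those with unbounded derivatives, which excludes the general Painlev\'e II solutions of \cite{Ren}. The defocusing sign is essential, since the focusing mKdV equation has spectrally unstable periodic waves \cite{DN}.

\section{Conclusions}

The linear components of the BSmKdV-B system have been solved for arbitrary smooth bounded data, with any number of fermionic parameters and on any bounded real background with bounded derivatives. The solution is a superposition of CTE solutions over the spectral parameter. The propagators grow at most like $t^{1+\delta}$, and the exponent $1$ is optimal. Hence the Lyapunov exponents of smooth perturbations are never positive on such backgrounds, for either the defocusing mKdV equation or the KdV equation.

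We do not know whether the factor $t^\delta$ or the loss of derivatives in \eqref{main} can be removed. The exponents in Corollary 1 for $|A|\ge3$, and the exponent in Corollary 3, are not claimed to be optimal. It would also be of interest to apply the method to other B-supersymmetric systems with a self-adjoint Lax operator.

\end{document}
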